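\documentclass[12pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sph}{\mathbf S}
\newcommand{\Dis}{\mathbf D}
\newcommand{\un}{\mathbf 1}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\KAS}{\mathrm{K}_0(\mathrm{AS})}
\newcommand{\Bl}{\mathrm{Bl}}

\title{On the Grothendieck ring of arc-symmetric sets and real blowings-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fichou's theorem that the virtual Poincar\'e polynomial identifies the Grothendieck ring of arc-symmetric sets with $\Z[u]$, and classifies these sets up to piecewise homeomorphism. The argument includes a proof of its topological core, Mikhalkin's theorem on blowings-up of smooth manifolds.
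\end{abstract}

\maketitle

Let $A$ be a semialgebraic subset of the real projective space $\PP^n$. One calls $A$ an $\AS$-set if a germ of real analytic arc which lies in $A$ for small negative times necessarily lies in $A$ for small positive times. These sets are the Boolean combinations of the arc-symmetric sets of Kurdyka \cite{K}, in the projective setting of Parusi\'nski \cite{P}. Their Grothendieck ring $\KAS$ maps to $\Z[u]$ by the virtual Poincar\'e polynomial. Fichou proved in \cite{F} that this morphism is an isomorphism, and that two $\AS$-sets with the same class can be cut into pairwise $\AS$-homeomorphic pieces.

\vskip 5mm

In \cite{F}, the isomorphism is deduced from a universal property of the virtual Poincar\'e polynomial on the Grothendieck ring of real algebraic varieties. The statement about pieces is deduced from the existence of a common iterated blowing-up of two compact connected Nash manifolds of the same dimension. Both ingredients are due to McCrory and Parusi\'nski \cite{MP}. They rest on the work of Mikhalkin \cite{Mi1,Mi2}, who showed that every closed connected smooth manifold is related to the sphere by blowings-up and blowings-down, after Akbulut and King \cite{AK2} and Benedetti and Marin \cite{BM} had treated dimension three. That topological theorem is where the difficulty lies.

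\vskip 5mm

Our purpose is to replace this whole chain by one short argument. In section \ref{sect-Gro} we obtain both statements of Fichou (Theorem \ref{main}) from a single induction, without the universal property and without common blowings-up. The other two sections prove the topological theorem. The main tool is that blowings-up \emph{and blowings-down} of a submanifold can always be induced from the ambient manifold (Proposition \ref{lift}). This reduces to the case of a hypersurface, so that the only normal bundles to be adjusted are line bundles. It allows us to turn a cycle dual to a surgery sphere into a dual sphere, and then the surgery merely removes a sphere bundle as a connected summand (Proposition \ref{essential}).

Apart from the existence of the virtual Poincar\'e polynomial, which is needed to state the theorem, and the basic properties of $\AS$-sets, we quote only classical results: resolution of singularities, Nash and algebraic approximation, two theorems of Thom, and elementary handle theory. The use of surgery in this problem goes back to the topological papers cited above. The modification in Proposition \ref{lift} is the standard flip of birational geometry, whose effect on real threefolds is studied in \cite{BM} and by Koll\'ar \cite{Ko}, and Lemma \ref{dual} is a version of the resolution of homology classes of Akbulut and King \cite{AK1}. We have not compared our argument step by step with that of \cite{Mi1}, and we claim no priority for the individual constructions.

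Homology is taken with coefficients in $\Z/2\Z$ throughout.

\section{The Grothendieck ring}\label{sect-Gro}

In this section we state the main theorem and reduce it to a statement about smooth manifolds. Our reference for real algebraic and Nash geometry is \cite{BCR}; all Nash manifolds are affine.

\subsection{Arc-symmetric sets}
An $\AS$-mapping is a mapping between $\AS$-sets with $\AS$ graph. The class of $\AS$-sets contains the algebraic sets and the compact Nash manifolds. It is stable under Boolean operations, products, inverse images by $\AS$-mappings, and images by injective $\AS$-mappings \cite{P}. In particular, $\AS$-homeomorphisms can be composed and restricted to $\AS$-subsets. Biregular isomorphisms, and Nash diffeomorphisms between compact Nash manifolds, are $\AS$-homeomorphisms.

The group $\KAS$ has one generator $[A]$ for each $\AS$-homeomorphism class of $\AS$-sets, and one relation $[A]=[B]+[A\setminus B]$ for each inclusion $B\subset A$. The Cartesian product makes it a ring. We put $\LL=[\R]$.

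By \cite{F0,MP}, there is a ring morphism $\beta:\KAS\to\Z[u]$, the virtual Poincar\'e polynomial, whose value on a compact nonsingular $\AS$-set $A$ is $\sum_i\dim H_i(A)\,u^i$. The only value we need is $\beta(\LL)=\beta([\PP^1])-1=u$.

\begin{thm}[\cite{F}]\label{main}
\leavevmode
\begin{enumerate}
\item The morphism $\beta:\KAS\to\Z[u]$ is an isomorphism.
\item If two $\AS$-sets $A$ and $B$ have the same class, then there are finite partitions $A=\sqcup A_i$ and $B=\sqcup B_i$ into $\AS$-sets with $A_i$ and $B_i$ $\AS$-homeomorphic for every $i$.
\end{enumerate}
\end{thm}

\subsection{Reduction to smooth manifolds}
For $\AS$-sets $A$ and $B$ of the same dimension $d$, write $A\sim B$ if they become $\AS$-homeomorphic after the removal of $\AS$-subsets of dimension less than $d$. This is an equivalence relation, compatible with disjoint unions. We begin with a standard form of resolution of singularities (cf. \cite{K}, Theorem 2.6).

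\begin{lem}\label{res}
Let $A$ be a non-empty $\AS$-set of dimension $d$. There exist a compact Nash manifold $N$ of pure dimension $d$ and a Nash mapping from $N$ to the Euclidean closure of $A$ which induces $N\sim A$.
\end{lem}

\begin{proof}
Let $\rho:X\to Z$ be a resolution \cite{H} of the union $Z$ of the $d$-dimensional components of the projective Zariski closure of $A$. Thus $X$ is compact and nonsingular, and $\rho$ is an isomorphism outside algebraic subsets of dimension less than $d$.

Take a Nash stratification of $X$ compatible with the $\AS$-set $\rho^{-1}(A)$. An analytic arc crossing a stratum of codimension one shows that the open strata on its two sides are both inside or both outside $\rho^{-1}(A)$. The strata of higher codimension do not disconnect any component of $X$. Hence $\rho^{-1}(A)$ agrees with a union $N$ of connected components of $X$, up to a set of dimension less than $d$, and $\rho_{|N}$ is the required mapping.
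\end{proof}

\begin{prop}\label{generic}
For every non-empty $\AS$-set $A$ of dimension $d$, there is an integer $n\geq1$ such that $A\sim\R^d\times\{1,\dots,n\}$.
\end{prop}

\begin{proof}
The case $d=0$ is clear. For $d\geq1$, by Lemma \ref{res} it suffices to prove $A\sim\R^d$ when $A$ is a compact connected Nash manifold.

Diffeomorphic compact Nash manifolds are Nash diffeomorphic (\cite{BCR}, Corollary 8.9.7). Moreover, a pair formed by a closed smooth manifold and a closed submanifold is diffeomorphic to a pair of compact nonsingular real algebraic sets (\cite{BCR}, Theorem 14.1.10 and Remark 14.1.15). So a closed smooth manifold determines a class for $\sim$, and blowing up a submanifold does not change this class. By Theorem \ref{sphere} below, we get $A\sim\Sph^d$, and $\Sph^d\sim\R^d$ by stereographic projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With the notation of Proposition \ref{generic}, the element $[A]-n\LL^d$ is a difference of classes of sets of dimension less than $d$. By induction, $[A]$ is an integer polynomial in $\LL$ with leading term $n\LL^d$. The morphism $\Z[u]\to\KAS$ sending $u$ to $\LL$ is therefore surjective. Since $\beta$ is a left inverse for it, (1) follows.

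Assume that $[A]=[B]$. Either both sets are empty, or $\beta([A])$ and $\beta([B])$ have the same leading term $nu^d$, and then $A\sim B$ by Proposition \ref{generic}. Choose an $\AS$-homeomorphism $A\setminus A'\to B\setminus B'$ with $A'$ and $B'$ of dimension less than $d$. Then $[A']=[B']$, and (2) follows by induction on the dimension.
\end{proof}

\section{Blowings-up of smooth manifolds}\label{sect-blow}

From now on manifolds are smooth and compact, and may have a boundary. A submanifold $V\subset X$ is required to meet $\partial X$ transversally, with $V\cap\partial X=\partial V$. The centre of a blowing-up is a submanifold of positive codimension disjoint from the boundary. In this section we state the topological theorem and prepare two tools for its proof.

\subsection{Equivalence}

\begin{defi}
We write $X\approx X'$ if $X$ and $X'$ are joined by a finite chain of diffeomorphisms, blowings-up and blowings-down.
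\end{defi}

Such a chain induces a diffeomorphism between dense open subsets containing the boundaries. We use it to identify neighbourhoods of $\partial X$ and $\partial X'$. In particular, the chain extends over any manifold glued along the boundary.

\begin{thm}[\cite{Mi1}]\label{sphere}
Every closed connected manifold $M$ of dimension $d\geq1$ satisfies $M\approx\Sph^d$.
\end{thm}

The proof, by induction on $d$, is completed in section \ref{sect-surg}.

\begin{rem}\label{ball}
Assume that $Q\approx\Sph^d$. A diffeomorphism of $Q$ moves any given closed ball into the open set where the chain is a diffeomorphism, and all embeddings of the ball $\Dis^d$ in $\Sph^d$ agree up to a diffeomorphism of $\Sph^d$. Therefore the complement in $Q$ of the interior of a ball is equivalent to $\Dis^d$, and $M\#Q\approx M$ for any connected sum with a $d$-manifold $M$.
\end{rem}

We denote by $\un$ the trivial line bundle and by $\tau$ the tautological line bundle on a projective bundle $\PP(\xi)$. The total space of $\tau$ is the blowing-up of that of $\xi$ along the zero section.

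Let $C\subset V\subset X$ be submanifolds, and let $\nu$ be the normal bundle of $V$. Recall that the strict transform of $V$ in $\Bl_CX$ is $\Bl_CV$, with normal bundle
\begin{equation}\label{normal}
\nu\otimes\mathcal O(E)^{-1}.
\end{equation}
Here pull-backs are omitted, $E$ is the exceptional divisor of $\Bl_CV$, and $\mathcal O(E)$ is the line bundle having a section with transverse zero set $E$. If $C$ is a hypersurface of $V$, this holds with $\Bl_CV=V$ and $E=C$.

\subsection{Modifying a submanifold}

\begin{prop}\label{lift}
Let $V\subset X$ be a submanifold of codimension $c\geq1$ whose normal bundle $\nu$ is trivial over $\partial V$, and assume that $V\approx V'$. Then there exist a chain $X\approx X'$ and an embedding of $V'$ as a submanifold of $X'$ which agrees with $V\subset X$ near the boundary.
\end{prop}

\begin{proof}
Suppose first that $c=1$. It is enough to treat one step of the chain $V\approx V'$. A blowing-up of $V$ is induced by the blowing-up of $X$ with the same centre. So let $V=\Bl_CV'$, where we may assume that $C$ is connected and that its normal bundle $\xi$ has rank at least two. The exceptional divisor is $E=\PP(\xi)$, and it has a neighbourhood in $V$ equal to the total space of $\tau$.

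Real line bundles are classified by $H^1$, and $H^1(E)$ is generated by $H^1(C)$ and $w_1(\tau)$. Thus $\nu_{|E}$ is isomorphic to $\mu$ or to $\tau\otimes\mu$, for some line bundle $\mu$ on $C$. By \eqref{normal}, blowing up $X$ along $E$ leaves $V$ unchanged and exchanges these two cases. We may therefore assume that $\nu_{|E}=\tau\otimes\mu$. Put $\eta=\un\oplus\mu$. Then $E$ has a neighbourhood in $X$ equal to the total space of $\tau\otimes\eta$, namely
$$T=\{(\ell,t):\ \ell\in\PP(\xi),\ t\in\ell\otimes\eta\},$$
in which $V$ is given by $t\in\ell\otimes\un$. Consider also
$$T'=\{(m,t):\ m\in\PP(\eta),\ t\in\xi\otimes m\}.$$
Outside their zero sections, both $T$ and $T'$ are the bundle of rank one tensors in $\xi\otimes\eta$. Their blowings-up along the zero sections are both equal to
$$\{(\ell,m,t):\ (\ell,m)\in\PP(\xi)\times_C\PP(\eta),\ t\in\ell\otimes m\}.$$
Replacing $T$ by $T'$ thus gives a manifold $X'\approx X$. The closure of $V\setminus E$ in $X'$ meets $T'$ in the submanifold $\{m=\un\}$, which is the total space of $\xi$. This closure is $V'$, as required.

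Now let $c\geq2$, and proceed by induction on $c$. Choose a section $s$ of $\nu$ which is transverse to zero and is part of a frame over $\partial V$. Blow up $X$ along the zero set of $s$, and replace $V$ by its strict transform, which is still equivalent to $V'$. By \eqref{normal} and transversality, the quotient of $s$ by the equation of the exceptional divisor is a nowhere vanishing section of the new normal bundle.

We may thus assume that $|s|=1$ everywhere, for some metric on $\nu$. View $\nu$ as a tubular neighbourhood of $V$. The sphere bundle
$$H=\{w\in\nu:\ |w-s|=1\}$$
is a hypersurface of $X$ containing $V$. The normal bundle of $V$ in $H$ is $s^\perp$, which has rank $c-1$ and is trivial over $\partial V$. By induction $H\approx H'$ with $V'\subset H'$, and by the case of hypersurfaces $X\approx X'$ with $H'\subset X'$.
\end{proof}

\begin{ex}
If $\dim X=3$ and $C$ is a point, then $V\cap T$ is a M\"obius band, and passing from $T$ to $T'$ replaces it by a disc. This is the topological flop of \cite{Ko}.
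\end{ex}

\subsection{Ruled manifolds}
We call \emph{ruled} the total space of a projective bundle $\PP(\xi\oplus\un)$ or of a sphere bundle $\Sph(\xi\oplus\un)$, where $\xi$ is a vector bundle of positive rank over a closed connected manifold.

\begin{lem}\label{ruled}
Let $d\geq2$, and assume Theorem \ref{sphere} in dimension $d-1$. Then every ruled $d$-manifold is equivalent to $\Sph^d$.
\end{lem}

\begin{proof}
The blowing-up of $\Sph(\xi\oplus\un)$ along the section $(0,1)$ is $\PP(\xi\oplus\un)$. The blowing-up of the latter along $\PP(\un)$ is the bundle $\PP(\tau\oplus\un)$ over the connected $(d-1)$-manifold $B=\PP(\xi)$.

Let $\sigma$ be a section of $\tau$ transverse to zero. In the fibred product of $B\times\PP^1$ and $\PP(\tau\oplus\un)$, with fibre coordinates $[x:y]$ and $[x':y']$, consider the hypersurface $x'y=\sigma xy'$. It is the blowing-up of the first factor along $\{\sigma=y=0\}$, and of the second along $\{\sigma=x'=0\}$. So every ruled $d$-manifold is equivalent to some $B\times\PP^1$, hence to $\Sph^{d-1}\times\PP^1$. Finally, $\Sph^d$ is itself ruled, over a point.
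\end{proof}

\section{Surgery}\label{sect-surg}

Theorem \ref{sphere} is obvious in dimension one. In this section we fix $d\geq2$ and assume it in dimensions $1,\dots,d-1$. We show that a surgery between connected $d$-manifolds preserves the equivalence class, and we conclude by cobordism.

\subsection{Homologically non-trivial spheres}
We first represent a dual homology class by a submanifold.

\begin{lem}\label{dual}
Let $S$ be an embedded $p$-sphere in a closed $d$-manifold $M$, with $0<p<d$ and $[S]\neq0$ in $H_p(M)$. After an isotopy of $S$ and blowings-up of $M$ with centres disjoint from $S$, there is a closed connected submanifold $V$ of dimension $d-p$ which meets $S$ transversally at a single point.
\end{lem}

\begin{proof}
Put $k=d-p$. By Thom \cite{T}, every mod $2$ homology class of $M$ is the image of the fundamental class of a closed manifold. By Poincar\'e duality, there are thus a closed connected $k$-manifold $N$ and a mapping $g:N\to M$ with $g_*[N]\cdot[S]=1$. We may assume that $M$ and $N$ are nonsingular real algebraic sets and, by approximation, that $g$ is Nash (\cite{BCR}, Theorem 14.1.10 and Corollary 8.9.7).

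The Zariski closure $Z$ of $g(N)$ is irreducible, and has dimension $k$ because $g_*[N]\neq0$. Embedded resolution \cite{H} provides a composition $\pi:\widetilde M\to M$ of blowings-up, whose nonsingular centres lie over an algebraic set $Y$ of dimension less than $k$, such that the strict transform $\widetilde Z$ of $Z$ is a closed $k$-manifold. The $\AS$-set
$$\{(x,z)\in N\times\widetilde Z:\ g(x)=\pi(z)\notin Y\}$$
projects bijectively onto the complement of the proper analytic subset $g^{-1}(Y)$ of $N$. Applying Lemma \ref{res} to it, we get a closed $k$-manifold $N'$ and mappings $a:N'\to N$ and $b:N'\to\widetilde Z$ with $g\circ a=\pi\circ b$, where $a$ is generically bijective and hence of degree one modulo $2$. The top-dimensional class $b_*[N']$ is the fundamental class of a union $V$ of components of $\widetilde Z$, and $\pi_*[V]=g_*[N]$.

Since $p+\dim Y<d$, an isotopy moves $S$ off $Y$. Then $\pi$ is a diffeomorphism over a neighbourhood of $S$, so that $V$, once made transverse to $S$, meets it in an odd number of points. If there are several, join two of them by an arc in $S$ avoiding the others, and replace two small discs of $V$ around its ends by a thin tube around the arc, disjoint from $S$. Repeat until one point is left, and keep the component of $V$ containing it.
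\end{proof}

\begin{prop}\label{essential}
Let $M'$ be obtained from a closed connected $d$-manifold $M$ by surgery on a framed $p$-sphere $S$, with $p<d$. If $[S]\neq0$ in $H_p(M)$, then $M\approx M'$.
\end{prop}

\begin{proof}
Note that $p>0$ since $M$ is connected. With $q=d-p-1$, write
$$M=X\cup(\Sph^p\times\Dis^{q+1}),\qquad M'=X\cup(\Dis^{p+1}\times\Sph^q).$$
We are free to move $S$ by an isotopy, to shrink the tube around it, and to replace $X$ by an equivalent manifold. By Lemma \ref{dual}, we may therefore assume that a closed connected submanifold $V\subset M$ of dimension $q+1<d$ meets the tube in a single fibre $\{x\}\times\Dis^{q+1}$. The induction hypothesis and Remark \ref{ball} give $V\cap X\approx\Dis^{q+1}$. By Proposition \ref{lift}, we may assume that $\{x\}\times\Sph^q$ bounds a disc in $X$.

Adding the annulus $[0,x]\times\Sph^q$, we see that the belt sphere $\{0\}\times\Sph^q$ bounds a disc $\Delta$ in $M'$. It is thus a standard sphere in a ball neighbourhood of $\Delta$. Since $M$ is recovered from $M'$ by surgery on this sphere, we have $M=M'\#Q$, where $Q$ is obtained by a surgery on the standard $\Sph^q\subset\Sph^d$.

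By uniqueness of tubular neighbourhoods, $Q$ consists of two copies of $\Dis^{q+1}\times\Sph^p$ glued by a mapping
$$(y,z)\mapsto(\phi(y),\gamma(y)z),$$
where $\phi$ is a diffeomorphism of $\Sph^q$ and $\gamma:\Sph^q\to O(p+1)$ compares the given framing with the standard one. The normal direction pointing into $\Delta$ is constant in both framings, so we can take $\gamma$ with values in $O(p)$. Hence $Q$ is ruled over $\Dis^{q+1}\cup_\phi\Dis^{q+1}$. Lemma \ref{ruled} and Remark \ref{ball} now give $M\approx M'$.
\end{proof}

\subsection{Elementary cobordisms}
A surgery can be read in two directions, so Proposition \ref{essential} applies unless the attaching sphere and the belt sphere are both homologous to zero. This happens only in the middle dimension, where one handle slide removes the difficulty.

\begin{prop}\label{handle}
Let $U$ be a cobordism with a single handle between closed connected $d$-manifolds $M$ and $M'$. Then $M\approx M'$.
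\end{prop}

\begin{proof}
Let $k$ be the index of the handle, so that $H_*(U,M)$ is one-dimensional and concentrated in degree $k$. The classes of $H_*(U)$ coming from $M$ have zero intersection with all classes. Call $U$ \emph{odd} if $d+1=2k$ and some $e\in H_k(U)$ satisfies $e\cdot e=1$.

Suppose that the attaching sphere bounds a chain in $M$ and the belt sphere bounds a chain in $M'$. These chains complete the core and the cocore to cycles $e$ and $e'$ with $e\cdot e'=1$. Both are then non-zero in $H_*(U,M)$, so they have the same degree and differ by a class coming from $M$. Hence $e\cdot e=1$ and $U$ is odd. Consequently, if $U$ is not odd, the result follows from Proposition \ref{essential} applied to $M$ or to $M'$.

Assume now that $U$ is odd; then $k\geq2$. On $\PP^{2k}$, with coordinates $x_{-k},\dots,x_k$, consider the Morse function
$$f=\frac{\sum_i i\,x_i^2}{\sum_i x_i^2}.$$
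The cobordism $U_0=f^{-1}([-\frac12,\frac12])$ has a single handle, of index $k$. It contains the projective $k$-plane $\{x_i=x_{-i}\text{ for all }i\}$, whose class $e_0$ satisfies $e_0\cdot e_0=1$. Its two ends $R$ and $R'$ are quadrics diffeomorphic to $(\Sph^{k-1}\times\Sph^k)/\pm1$, the sphere bundle of $\tau^{\oplus(k+1)}$ over $\PP^{k-1}$. This bundle has the section induced by $y\mapsto(y,(y,0))$, so $R$ and $R'$ are ruled.

Form the connected sum $W$ of $U$ and $U_0$ along gradient lines joining their ends. It is a cobordism from $M\#R$ to $M'\#R'$ with two handles of index $k$. As $k\geq2$, cycles representing $e$ and $e_0$ can be moved off these lines. They give classes in $H_k(W)$ with
$$e\cdot e=e_0\cdot e_0=1,\qquad e\cdot e_0=0,$$
whose images in $H_k(W,M\#R)$ are the classes of the two cores. Put $w=e+e_0$. Since $H_k(W)$ is generated by $e$, $e_0$ and classes coming from $M\#R$, we have
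$$w\cdot w=0\quad\text{and}\quad z\cdot z=z\cdot w\ \text{ for all }z\in H_k(W).$$

Slide the first handle over the second, so that its core represents $w$. This is possible because $2\leq k\leq\dim W-2$ (\cite{M2}, Theorem 7.6). Attaching this handle first splits $W$ into two cobordisms $U_1$ and $U_2$ with one handle each, and $w$ comes from $H_k(U_1)$. The level between them is connected, since the attaching sphere has codimension $k\geq2$.

A class $z\in H_k(U_1)$ is a multiple of $w$ plus a class coming from $M\#R$, so $z\cdot w=0$. A class $z\in H_k(U_2)$ also satisfies $z\cdot w=0$, because $z$ and $w$ have disjoint representatives. So neither $U_1$ nor $U_2$ is odd. The first part of the proof, together with Lemma \ref{ruled} and Remark \ref{ball}, yields
\[M\approx M\#R\approx M'\#R'\approx M'.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
By Thom \cite{T} and Milnor \cite{M1}, the unoriented cobordism ring is generated by the hypersurfaces
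$$H_{m,n}=\{x_0y_0+\dots+x_my_m=0\}\subset\PP^m\times\PP^n,\qquad 0\leq m<n,\quad n\geq2,$$
which include the projective spaces $H_{0,n}=\PP^{n-1}$. Each $H_{m,n}$ is a projective bundle over $\PP^m$ with the section $y=[0:\dots:0:1]$. Hence it is ruled, and so is any product of such hypersurfaces. A disjoint union is cobordant to a connected sum, so by Lemma \ref{ruled} and Remark \ref{ball} the manifold $M$ is cobordant to a connected manifold $M_0\approx\Sph^d$.

Choose a connected cobordism from $M_0$ to $M$. It has a handle decomposition ordered by index, with no handles of index $0$ or $d+1$ (\cite{M2}, Theorems 4.8 and 8.1). All its levels are connected. Indeed, handles of index $1,\dots,d-1$ preserve connectedness as one goes up from $M_0$, and the handles of index $d$ have index $1$ as one goes down from $M$. Applying Proposition \ref{handle} to each handle gives $M\approx M_0\approx\Sph^d$.
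\end{proof}

\end{document}
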